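\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dS}{\delta_{\triangle}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}

\title{Determination of convex bodies by moments:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kousholt and Schulte proved that every convex body can be approximated by
convex bodies that are determined, among all convex bodies, by finitely many
geometric moments. We prove this theorem in a few lines from separation,
compactness and one integral identity. We also give a short proof of their
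stability estimate for Legendre moments. It rests on the cosine series of the
indicator function of an interval, applies in every dimension and yields an
explicit constant. As a supplement, we show that every polytope is determined
among all convex bodies by finitely many moments.
\end{abstract}

\section{Introduction}

The \emph{geometric moments} of a convex body $K\subset\R^n$ are the numbers
\[
\mu_\alpha(K)=\int_K x^\alpha\,dx,\qquad \alpha\in\N_0^n,
\]
and $|\alpha|=\alpha_1+\dots+\alpha_n$ is the order of $\mu_\alpha(K)$. The
full sequence determines $K$. In applications such as tomography only a finite
part of it is available, and one asks what this part says about $K$.

Exact recovery from finitely many moments has been studied for polygons by
Milanfar et al.\ \cite{MVKW}, for convex polytopes by Gravin et al.\
\cite{GLPR}, and for sets with algebraic boundary by Lasserre and Putinar
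\cite{LP}. Sets given by one polynomial inequality are the extremal solutions
of the $L$-problem of moments of Markov and Krein, see \cite{KN} and
\cite[Sec.~2]{Pu}. For moments of surface area measures we refer to \cite{Ko}.

Arbitrary convex bodies were considered by Kousholt and Schulte \cite{KS}.
Their main uniqueness theorem \cite[Thm.~3.8]{KS} states that the bodies
determined among all convex bodies by finitely many moments are dense in the
Hausdorff metric. To prove it, they smooth the given body, compute the Hessian
of its signed distance function, and approximate an auxiliary function by
polynomials simultaneously with its first two derivatives. A perturbation bound
for eigenvalues and a case distinction show that the resulting set is convex.
The theory of the $L$-problem then gives uniqueness inside a compact container,
and the container is removed by an estimate of the circumradius in terms of
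second moments.

Our proof, see Theorem~\ref{ThmDense}, needs none of these steps. We use a
polynomial $p=1-\ell_1^m-\dots-\ell_r^m$ with affine functions $\ell_i$ and even
$m$. It is concave on all of $\R^n$, so $\{p\ge0\}$ is automatically convex.
Integrating $p$ itself shows that no other convex body, wherever it lies, has
the same moments up to order $m$. Both ingredients are classical. Replacing a
maximum of affine functions by a smooth sum goes back to Minkowski \cite{Mi},
and approximation of convex bodies by convex algebraic ones is due to Hammer
\cite{Ha}, see also \cite{Fi,Kr}. Integration against the defining polynomial
is the easy half of the Markov--Krein theory. Our observation is that these two
devices already give the whole theorem, and we prove both in the form needed.

The second principal result of \cite{KS}, on which the consistency of their
reconstruction algorithm rests, is a stability estimate in the unit square
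\cite[Thm.~4.3]{KS}. If the Legendre moments of two convex bodies, up to degree
$N$ in each variable, have Euclidean distance at most $\varepsilon$, then the
symmetric difference has area at most $\varepsilon^2+a_1/(N+1)$. Following
Talenti \cite{Ta}, they split a Legendre expansion into a known part and a
tail. They bound the tail by means of the Legendre differential equation,
mollification and the Steiner formula. We keep the splitting, but bound the tail
on lines parallel to the axes. There a convex body is an interval, and the
cosine substitution familiar from approximation theory reduces the matter to
the series $\sum k^{-2}$. This gives the estimate in all dimensions, with
$a_1=64/\pi$ in the plane, see Theorem~\ref{ThmLegendre}.

Section~\ref{SecPrelim} fixes the notation. The density theorem and the
supplement on polytopes are proved in Section~\ref{SecUnique}, and the stability
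estimates in Section~\ref{SecStab}. No result of \cite{KS} is used. Numbered
statements of \cite{KS} and \cite{LP} refer to the arXiv versions.

\section{Notation and preliminaries}\label{SecPrelim}

By a convex body we mean a compact convex set in $\R^n$ that has interior
points. We write $V_n$ for volume, $\delta_H$ for the Hausdorff metric,
$K_\varepsilon=\{x:\dist(x,K)\le\varepsilon\}$ for the parallel body, and
$\dS(K,L)=V_n(K\triangle L)$ for the Nikodym distance. Two convex bodies have
the same moments up to order $m$ exactly when every polynomial of degree at
most $m$ has the same integral over both. We use three elementary facts.

\begin{enumerate}
\item[(F1)] If $K$ is a convex body and $z\notin K$, there is an affine function
$\ell$ with $\max_K|\ell|<1$ and $\ell(z)>1$. (Separate $z$ strictly from $K$ by
a linear functional, then shift and rescale its values.)
\item[(F2)] The zero set of a nonzero polynomial has volume zero.
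\item[(F3)] Convex bodies with $V_n(K\triangle L)=0$ are equal. (The open set
$(\intr K)\setminus L$ must be empty, so $K\subset L$, and likewise
$L\subset K$.)
\end{enumerate}

For Section~\ref{SecStab} we need the orthonormal Legendre polynomials on
$[0,1]$,
\begin{equation}\label{eqLegendre}
L_i(s)=\sum_{j=0}^i C_{ij}s^j,\qquad
C_{ij}=(-1)^{i+j}\sqrt{2i+1}\binom ij\binom{i+j}j .
\end{equation}
The products $L_\alpha(x)=L_{\alpha_1}(x_1)\cdots L_{\alpha_n}(x_n)$,
$\alpha\in\N_0^n$, are an orthonormal basis of $L^2([0,1]^n)$. The
\emph{Legendre moments} of a function $f$ in this space are its coefficients
$\lambda_\alpha(f)=\int fL_\alpha\,dx$. For a set $K\subset[0,1]^n$ we put
$\lambda_\alpha(K)=\lambda_\alpha(\one_K)$. Finally, $I_N=\{0,\dots,N\}^n$.

\section{Uniqueness results}\label{SecUnique}

We first prove the sufficient condition of \cite[Cor.~3.2]{KS}, without
assuming that the container $C$ is bounded. The density theorem follows from the
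case $C=\R^n$.

\subsection{Bodies given by one polynomial inequality}

\begin{lem}\label{LemSign}
Let $C\subset\R^n$, let $p\ne0$ be a polynomial of degree at most $m$, and
suppose that $M=C\cap\{p\ge0\}$ is a convex body. If a convex body $L\subset C$
has the same moments up to order $m$ as $M$, then $L=M$.
\end{lem}

\begin{proof}
Since $p\ge0$ on $M\setminus L$ and $p<0$ on $L\setminus M$,
\[
\int_{M\triangle L}|p|\,dx=\int_Mp\,dx-\int_Lp\,dx=0 .
\]
Hence $V_n(M\triangle L)=0$ by (F2), and $L=M$ by (F3).
\end{proof}

\subsection{The density theorem}

\begin{thm}\label{ThmDense}
For every convex body $K\subset\R^n$ and every $\varepsilon>0$ there are
$m\in\N$ and a convex body $M$ such that $M$ is determined among all convex
bodies by its moments up to order $m$, and $K\subset M\subset K_\varepsilon$. In
particular, $\delta_H(K,M)\le\varepsilon$.
\end{thm}

\begin{proof}
The set $S=\{z:\dist(z,K)=\varepsilon\}$ is compact and disjoint from $K$. By
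(F1), it is covered by finitely many open half-spaces $\{\ell_i>1\}$,
$i=1,\dots,r$, where $\ell_i$ is affine and $\max_K|\ell_i|<1$. Choose an even
$m\in\N$ so large that
\[
p=1-\ell_1^m-\dots-\ell_r^m
\]
is positive on $K$. As $m$ is even, $p$ is concave on $\R^n$ and negative on
$S$. Thus $M=\{p\ge0\}$ is a closed convex set that contains $K$ and misses $S$.
A segment from $K$ to a point outside $K_\varepsilon$ meets $S$, so
$M\subset K_\varepsilon$. Therefore $M$ is a convex body, and
Lemma~\ref{LemSign} with $C=\R^n$ completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{ThmDense} is \cite[Thm.~3.8]{KS} with the added inclusion
$K\subset M$. It also contains the version for a container $C$ with
$K\subset\intr C$, \cite[Thm.~3.6]{KS}, since $K_\varepsilon\subset C$ for small
$\varepsilon$. The convexity of the competitor $L$ enters only through (F3), so
$M$ is even determined up to a null set among all bounded measurable sets.
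\end{rem}

\subsection{A supplement on polytopes}

Nothing else in the paper depends on this subsection. It shows that the dense
set may also be taken to be the set of polytopes. Identity~\eqref{eqPolar} below
and the use of its positivity are taken from Lasserre and Putinar
\cite[Cor.~2.4]{LP}, who apply Stokes' formula to convex sets with algebraic
boundary. In polar coordinates the identity is immediate for every convex body.

\begin{thm}\label{ThmPolytope}
An $n$-dimensional convex polytope $P\subset\R^n$ with $r$ facets is determined
among all convex bodies by its moments up to order $2r$.
\end{thm}

\begin{proof}
Let $L$ be a convex body with the same moments up to order $2r$. Then $P$ and
$L$ have the same volume and the same centroid, which is interior to both. A
common translation preserves the hypothesis, so we may assume that the centroid
is $0$. Let $q$ be the product of $r$ affine functions defining the facet
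hyperplanes of $P$. It vanishes on $\partial P$ and has no zero in $\intr P$.

The polynomial $g(x)=nq(x)^2+\langle x,\nabla(q^2)(x)\rangle$ has degree at most
$2r$ and satisfies $t^{n-1}g(tu)=\frac{d}{dt}\bigl(t^nq(tu)^2\bigr)$. Hence, for
every convex body $A$ with $0\in\intr A$ and radial function
$\rho_A(u)=\max\{t:tu\in A\}$,
\begin{equation}\label{eqPolar}
\int_Ag\,dx=\int_{S^{n-1}}\rho_A(u)^n\,q\bigl(\rho_A(u)u\bigr)^2\,du .
\end{equation}
This is zero for $A=P$, and therefore for $A=L$. The integrand on the right is
continuous and nonnegative, so $q=0$ on $\partial L$. The connected set
$\intr P$ thus misses $\partial L$ and contains $0\in\intr L$. It follows that
$P\subset L$, and equality of the volumes gives $P=L$ by (F3).
\end{proof}

\begin{rem}
It is left open in \cite[Rem.~3.3]{KS} whether a convex body that is determined
by finitely many moments among the convex bodies in $C$ must have the form
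$C\cap\{p\ge0\}$. For $n\ge2$ the answer is negative. If a polytope
$P\subset\intr C$ had this form, $p$ would vanish on a facet, and hence on the
hyperplane spanned by it. But this hyperplane contains points of $C\setminus P$.
\end{rem}

\section{Stability results}\label{SecStab}

We estimate the tail of a Legendre expansion in one variable, and then apply the
estimate to the sections of convex bodies by lines.

\subsection{An estimate on the unit interval}

\begin{lem}\label{LemTail}
Let $g=\one_J-\one_{J'}$, where $J,J'\subset[0,1]$ are intervals, possibly empty
or degenerate. Then, for $N\in\N_0$,
\[
\sum_{i>N}\lambda_i(g)^2\le\frac{32}{\pi(N+1)} .
\]
\end{lem}

\begin{proof}
Put $s(t)=(1+\cos t)/2$ for $t\in[0,\pi]$. The function $G=g\circ s$ is again a
difference of indicator functions of two intervals, so its cosine coefficients
$c_k=\frac2\pi\int_0^\pi G(t)\cos kt\,dt$ satisfy $|c_k|\le 8/(\pi k)$ for
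$k\ge1$. The partial sum $c_0/2+\sum_{k=1}^Nc_k\cos kt$ equals $Q(s(t))$ for a
polynomial $Q$ of degree at most $N$. The sum in the lemma is the squared
$L^2$-distance from $g$ to the space of such polynomials. Since $|s'|\le1/2$,
\[
\sum_{i>N}\lambda_i(g)^2\le\int_0^1(g-Q)^2\,ds
\le\frac12\int_0^\pi(G-Q\circ s)^2\,dt
=\frac\pi4\sum_{k>N}c_k^2\le\frac{16}\pi\sum_{k>N}\frac1{k^2}.
\]
The last sum is at most $\sum_{k>N}\frac2{k(k+1)}=\frac2{N+1}$.
\end{proof}

\subsection{Consequences for convex sets in the cube}

\begin{thm}\label{ThmLegendre}
Let $K,L\subset[0,1]^n$ be compact and convex, let $N\in\N_0$, and suppose that
$\sum_{\alpha\in I_N}(\lambda_\alpha(K)-\lambda_\alpha(L))^2\le\varepsilon^2$.
Then
\[
\dS(K,L)\le\varepsilon^2+\frac{32\,n}{\pi(N+1)} .
\]
\end{thm}

\begin{proof}
For $f=\one_K-\one_L$, Parseval's identity gives
\[
\dS(K,L)=\sum_{\alpha\in\N_0^n}\lambda_\alpha(f)^2
\le\varepsilon^2+\sum_{j=1}^n\ \sum_{\alpha:\,\alpha_j>N}\lambda_\alpha(f)^2 .
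\]
By symmetry it suffices to bound the inner sum for $j=1$. Write
$\alpha=(i,\beta)$ with $\beta\in\N_0^{n-1}$. For fixed $i$, the numbers
$\lambda_{(i,\beta)}(f)$ are the Legendre moments of the function
$y\mapsto\lambda_i(f(\cdot,y))$ on $[0,1]^{n-1}$. By convexity,
Lemma~\ref{LemTail} applies to every $f(\cdot,y)$. Parseval's identity in the
variable $y$ now yields
\[
\sum_{i>N}\sum_\beta\lambda_{(i,\beta)}(f)^2
=\int_{[0,1]^{n-1}}\sum_{i>N}\lambda_i(f(\cdot,y))^2\,dy
\le\frac{32}{\pi(N+1)} . \qedhere
\]
\end{proof}

The estimate for geometric moments follows from a crude bound on the
coefficients in \eqref{eqLegendre}. The condition number of the Hilbert matrix,
used for this purpose in \cite{KS}, is not needed.

\begin{cor}\label{CorGeometric}
Let $K,L\subset[0,1]^n$ be compact and convex, let $N\in\N_0$, and suppose that
$\sum_{\alpha\in I_N}(\mu_\alpha(K)-\mu_\alpha(L))^2\le\varepsilon^2$. Then
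\[
\dS(K,L)\le16^{nk}\varepsilon^2+\frac{64\,n}{\pi(k+1)},\qquad k=0,\dots,N .
\]
\end{cor}

\begin{proof}
Let $r=\lfloor k/2\rfloor$. Since $\binom{i+j}j\le4^i$ for $j\le i$, we have
$\sum_j|C_{ij}|\le\sqrt{2i+1}\,8^i$, and hence
\[
\sum_{i=0}^r\sum_{j=0}^iC_{ij}^2\le(r+1)^2\,64^r\le256^r\le16^k .
\]
Expanding each $L_\alpha$ into monomials and using the Cauchy--Schwarz
inequality, we obtain
\[
\sum_{\alpha\in I_r}(\lambda_\alpha(K)-\lambda_\alpha(L))^2
\le\varepsilon^2\Bigl(\sum_{i=0}^r\sum_{j=0}^iC_{ij}^2\Bigr)^n
\le16^{nk}\varepsilon^2 .
\]
Apply Theorem~\ref{ThmLegendre} with $r$ in place of $N$, and note that
$r+1\ge(k+1)/2$.
\end{proof}

\begin{rem}
For $n=2$, Theorem~\ref{ThmLegendre} is \cite[Thm.~4.3]{KS} with $a_1=64/\pi$.
As $256<e^7$, Corollary~\ref{CorGeometric} implies the bound
$a_0(k+1)^2e^{7(k+1)}\varepsilon^2+a_1/(k+1)$ of \cite[Thm.~4.2]{KS}, with
$a_0=1$ and $a_1=128/\pi$. The consistency proofs for the reconstruction
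algorithm in \cite[Sec.~6]{KS} use the stability theory only through the planar
case of Theorem~\ref{ThmLegendre}, so the proof given here can be substituted
there without further change.
\end{rem}

\end{document}
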